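\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\lmod}{\Lambda\text{-}\mathrm{mod}}
\newcommand{\lMod}{\Lambda\text{-}\mathrm{Mod}}
\newcommand{\bt}{\mathbf{t}}
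\newcommand{\bff}{\mathbf{f}}
\newcommand{\ot}{\overline{\mathbf{t}}}
\newcommand{\of}{\overline{\mathbf{f}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Families of bricks]{Families of bricks in representation dimension three and in Loewy length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $\tau$-tilting infinite algebra has infinitely many bricks of the same dimension, and an infinite dimensional brick of finite endolength, provided that it has representation dimension at most three, or radical cube zero, or two simple modules.

We deduce this from Demonet's conjecture on the $g$-vector fan, which we prove for these algebras.
\end{abstract}

\maketitle

\section*{Introduction}

By a result of Demonet, Iyama and Jasso \cite{DIJ}, an algebra is $\tau$-tilting finite exactly when it has only finitely many finite dimensional bricks. Sentieri showed that this property can also be detected among the large modules:

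\begin{thm*}[\cite{Se}]
An algebra is $\tau$-tilting infinite precisely when it has an infinite dimensional brick.
\end{thm*}

Much more is expected to be true. The \emph{second brick-Brauer--Thrall conjecture} \cite{M}, \cite{ST} predicts that a $\tau$-tilting infinite algebra has infinitely many bricks of some fixed dimension. The \emph{generic brick conjecture} predicts that the large brick in Sentieri's theorem can be chosen of finite length over its endomorphism ring, see \cite{MP2}. Enomoto's \emph{semibrick conjecture} \cite{E} asks for infinitely many pairwise orthogonal finite dimensional bricks.

The second brick-Brauer--Thrall conjecture has been verified for several classes whose module categories are well understood. These include special biserial algebras \cite{STV}, algebras with a generalized standard component \cite{MP1} and algebras whose Krull--Gabriel dimension is defined \cite{Sc}. We refer to \cite{MP2} for a survey.

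Mousavand and Paquette \cite{MP3} recently proved it for every algebra with a lattice point outside its $g$-vector fan. This leaves the problem of finding such a point. The fan of a $\tau$-tilting infinite algebra always misses a real point \cite{As}, and \emph{Demonet's conjecture} \cite[Question 3.49]{D} asserts that it misses a rational one.

Here we give a method for passing from a real point to a rational point. It uses no classification of modules, and it applies to wild algebras.

Section 1 collects what we need about two-term complexes and explains how a missing lattice point produces bricks.

In Section 2 we consider the modules which are almost semistable for a real weight $\theta$. We show that, if they admit a weak substitute for the Euler form of a hereditary algebra, then $\theta$ belongs to the fan as soon as all nearby rational points do.

In Section 3 we find such a substitute in two situations, and we treat two simple modules by a direct argument. The outcome is the following.

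\begin{thm*}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. Assume that $\Lambda$ has representation dimension at most three, or that $\rad^3\Lambda=0$, or that $\Lambda$ has two simple modules. If $\Lambda$ is $\tau$-tilting infinite, then it has a lattice point outside its $g$-vector fan, infinitely many pairwise orthogonal bricks of the same dimension, and an infinite dimensional brick of finite endolength.
\end{thm*}

Thus all four conjectures hold for these algebras. The first class alone contains the tilted algebras \cite{APT}, the torsionless-finite algebras \cite{R2}, the special biserial algebras and all algebras with a radical embedding into a representation finite algebra \cite{EHIS}. We do not prove the conjectures for arbitrary algebras; Remark \ref{rem:open} describes what is left.

\subsection*{Notation}
The field $k$ is algebraically closed and $\Lambda$ is a finite dimensional $k$-algebra, which we may assume basic. Its radical is $J$, and $e_1,\dots,e_n$ is a complete set of primitive orthogonal idempotents.

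Modules are left modules. They are finite dimensional, that is, objects of $\lmod$, unless we take them in $\lMod$. We write $D$ for the $k$-dual, $\nu$ for the Nakayama functor and $\hom(M,N)$ for $\dim\Hom(M,N)$. The classes $M^{\perp_0}$ and ${}^{\perp_0}M$ are the kernels of $\Hom(M,-)$ and $\Hom(-,M)$ in $\lmod$.

We identify $K_0(\mathrm{proj}\,\Lambda)$ with $\Z^n$ through the basis $[\Lambda e_i]$. For $\theta\in\R^n$ we put
\[
\theta(N)=\langle\theta,\dimv N\rangle=\sum_i\theta_i\dim e_iN .
\]
We write $\theta<\eta$ if $\theta_i<\eta_i$ for every $i$, and $\mathbf 1=(1,\dots,1)$. Distances in $\R^n$ refer to the maximum norm.

\section{Preliminaries}

\subsection{$\tau$-tilting finite algebras and their fans}

A \emph{two-term complex} is a map $X=(\sigma\colon P^{-1}\to P^0)$ between finite dimensional projective modules, regarded in the homotopy category. We set
\[
g(X)=[P^0]-[P^{-1}],\qquad C_X=\coker\sigma,\qquad K_X=\ker\nu\sigma .
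\]
For every $N\in\lMod$ we have
\begin{equation}\label{eq:dual}
\begin{aligned}
\Hom(C_X,N)&=\ker\Hom(\sigma,N),\\
\Hom(N,K_X)&=D\coker\Hom(\sigma,N).
\end{aligned}
\end{equation}
For finite dimensional $N$ this gives
\begin{equation}\label{eq:index}
g(X)(N)=\hom(C_X,N)-\hom(N,K_X).
\end{equation}

The complex $X$ is \emph{presilting} if $\Hom(X,X[1])=0$. Since this space is the cokernel of $\Hom(\sigma,C_X)$, the condition means that $\Hom(C_X,K_X)=0$. By a \emph{silting} complex we mean a two-term presilting complex which is the direct sum of $n$ pairwise non-isomorphic indecomposables.

\begin{thm}[{\cite[Sections 2, 3 and 5]{AIR}}]\label{thm:AIR}
Let $X$ be presilting and let $A=A_1\oplus\dots\oplus A_n$ be silting.
\begin{itemize}
\item[(1)] $X$ lies in the additive closure of some silting complex. If $A\oplus X$ is presilting, then $X\in\add A$.
\item[(2)] The vectors $g(A_1),\dots,g(A_n)$ form a basis of $\Z^n$.
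\item[(3)] $(\bt_A,\bff_A):=({}^{\perp_0}K_A,\,C_A^{\perp_0})$ is a torsion pair in $\lmod$.
\item[(4)] $X$ is isomorphic to a two-term complex whose terms have no common non-zero direct summand.
\end{itemize}
\end{thm}

\begin{de}
For $A$ silting, let $\cone(A)=\sum_i\R_{\ge0}\,g(A_i)$. The union of these cones is denoted by $\Fan(\Lambda)$. The algebra $\Lambda$ is \emph{$E$-finite} if $\Z^n\subseteq\Fan(\Lambda)$, or equivalently if $\Q^n\subseteq\Fan(\Lambda)$.
\end{de}

By (1) and (2), the lattice points of $\Fan(\Lambda)$ are exactly the vectors $g(X)$ with $X$ presilting.

\begin{thm}[{\cite[Theorem 4.2]{DIJ}, \cite[Theorem 4.7]{As}}]\label{thm:complete}
The following are equivalent:
\begin{itemize}
\item[(1)] $\Lambda$ is $\tau$-tilting finite.
\item[(2)] $\lmod$ contains finitely many bricks up to isomorphism.
\item[(3)] $\Fan(\Lambda)=\R^n$.
\end{itemize}
\end{thm}

In this language, Demonet's conjecture says that $E$-finite algebras are $\tau$-tilting finite.

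\subsection{Numerical torsion and torsionfree classes}

Following \cite{BKT}, we attach four classes to $\theta\in\R^n$:
\begin{align*}
\ot_\theta&=\{N\mid\theta(Q)\ge0\text{ for all quotients }Q\text{ of }N\},\\
\bt_\theta&=\{N\mid\theta(Q)>0\text{ for all quotients }Q\neq0\text{ of }N\},\\
\of_\theta&=\{N\mid\theta(U)\le0\text{ for all submodules }U\text{ of }N\},\\
\bff_\theta&=\{N\mid\theta(U)<0\text{ for all submodules }U\ne0\text{ of }N\}.
\end{align*}
Both $(\ot_\theta,\bff_\theta)$ and $(\bt_\theta,\of_\theta)$ are torsion pairs, and they depend only on the ray through $\theta$. If $\theta<\eta$, then $\ot_\theta\subseteq\bt_\eta$ and $\of_\eta\subseteq\bff_\theta$.

The modules in $\ot_\theta\cap\of_\theta$ are called \emph{$\theta$-semistable}. They form a wide subcategory, whose simple objects are the \emph{$\theta$-stable} modules.

Part (1) of the next lemma is due to \cite{Y} and \cite{BST}, part (2) is a case of a formula of Fei \cite{F}, and part (3) is standard. The proofs are short, so we include them.

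\begin{lem}\label{lem:basic}
Let $X$ be presilting and $x=g(X)$.
\begin{itemize}
\item[(1)] $C_X\in\bt_x$ and $K_X\in\bff_x$. Moreover $\ot_x={}^{\perp_0}K_X$ and $\of_x=C_X^{\perp_0}$.
\item[(2)] For every module $N$,
\[
\hom(C_X,N)=\max_{U\subseteq N}x(U),\qquad
\hom(N,K_X)=\max_{N\twoheadrightarrow Q}\big(-x(Q)\big).
\]
\item[(3)] $\Ext^1(C_X,L)=0$ for $L\in\ot_x$, and $\Ext^1(L,K_X)=0$ for $L\in\of_x$.
\end{itemize}
\end{lem}

\begin{proof}
In each part we prove one of two dual assertions.

(1) A non-zero submodule $U$ of $K_X$ has $\Hom(C_X,U)=0$ and $\Hom(U,K_X)\neq0$, so $x(U)<0$ by \eqref{eq:index}. Hence $K_X\in\bff_x$ and $\ot_x\subseteq{}^{\perp_0}K_X$. The reverse inclusion follows from \eqref{eq:index}, as ${}^{\perp_0}K_X$ is closed under quotients.

(2) We have $x(U)\le\hom(C_X,U)\le\hom(C_X,N)$. Both inequalities are equalities when $U$ is the trace of $C_X$ in $N$.

(3) The space $\Ext^1(C_X,L)$ is the cokernel of $\Hom(P^0,L)\to\Hom(\operatorname{im}\sigma,L)$. It embeds in $\coker\Hom(\sigma,L)$, which is zero by (1) and \eqref{eq:dual}.
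\end{proof}

Let $A$ be silting and let $a\in\cone(A)$ be rational. A positive multiple of $a$ equals $g(X)$ for some $X\in\add A$. So the lemma gives $\bt_A\subseteq\ot_a$ and $\bff_A\subseteq\of_a$. Taking orthogonal classes, we obtain
\begin{equation}\label{eq:sandwich}
\bt_a\subseteq\bt_A\subseteq\ot_a,\qquad \bff_a\subseteq\bff_A\subseteq\of_a .
\end{equation}

\subsection{Missing lattice points produce bricks}

\begin{thm}[\cite{MP3}]\label{thm:MP}
If $\Lambda$ is not $E$-finite, then for some weight $\theta$ there are infinitely many pairwise non-isomorphic $\theta$-stable modules of the same dimension.
\end{thm}

For the second brick-Brauer--Thrall conjecture only the following consequence of this theorem is needed. We give a direct proof of it.

\begin{prop}\label{prop:discrete}
If $\Lambda$ has finitely many bricks of each finite dimension, then $\Lambda$ is $E$-finite.
\end{prop}

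\begin{proof}
Write a given lattice point as $[P^0]-[P^{-1}]$. For a module $B$, the maps $\sigma\in\Hom(P^{-1},P^0)$ for which $\Hom(\sigma,B)$ has the largest possible rank form a non-empty open set. Choose $\sigma$ in this set for each of the finitely many bricks $B$ with $\dim B\le\dim P^0$, and let $X$ be the resulting complex.

Suppose that $X$ is not presilting, so that $C_X$ is outside the torsion class $\bt={}^{\perp_0}K_X$. Let $B$ be a quotient of $C_X$ of least dimension outside $\bt$. All proper quotients of $B$ lie in $\bt$, and therefore no non-zero submodule does. Considering images of endomorphisms, we see that $B$ is a brick.

The epimorphism $p\colon P^0\to B$ lies in the kernel of $\Hom(\sigma,B)$. For each $\rho\colon P^{-1}\to P^0$, the map $p\rho$ lies in the image of $\Hom(\sigma,B)$, since otherwise $\Hom(\sigma+c\rho,B)$ would have larger rank for almost all $c\in k$. But every map $P^{-1}\to B$ has the form $p\rho$. Thus $\Hom(\sigma,B)$ is surjective and $B\in\bt$, a contradiction.
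\end{proof}

The \emph{endolength} of a module is its length over its endomorphism ring. It is known that families of bricks give rise to large bricks of finite endolength; see \cite{MP2} and \cite{Sc} for this circle of ideas. Here is an argument in the case we need.

\begin{prop}\label{prop:generic}
If $\Lambda$ is not $E$-finite, then $\lMod$ contains an infinite dimensional brick of finite endolength.
\end{prop}

\begin{proof}
By Theorem \ref{thm:MP} there are pairwise non-isomorphic $\theta$-stable modules $B_1,B_2,\dots$ of the same dimension $d$. Consider
\[
\mathcal W=\{N\in\lMod\mid\Hom(\ot_\theta,N)=0=\Hom(N,\bff_\theta)\}.
\]
This class contains no non-zero finite dimensional module.

Let $M$ be a non-principal ultraproduct of the $B_i$. It has dimension $d$ over the ultrapower of $k$, which acts by endomorphisms. So $M$ is non-zero and has finite endolength.

We claim that $M\in\mathcal W$. Let $T\in\ot_\theta$. Given non-zero maps from $T$ to $r$ different modules $B_i$, the image of $T$ in their direct sum is semistable and projects non-trivially to each summand. Hence it is the whole sum, and $r\le\dim T$. As $\Hom(T,-)$ commutes with ultraproducts, $\Hom(T,M)=0$. Next, an injective copresentation shows that any $F\in\bff_\theta$ has the form $\ker\nu\sigma$. By \eqref{eq:dual} all the maps $\Hom(\sigma,B_i)$ are surjective. Then so is $\Hom(\sigma,M)$, and $\Hom(M,F)=0$.

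Now choose $0\ne G\in\mathcal W$ of least endolength. A module of finite endolength is a direct sum of modules with local endomorphism rings \cite{CB}, and endolength does not increase on passing to a summand. So we may assume that $\End(G)$ is local, with radical $\mathfrak r$. The module $\mathfrak rG$ is a submodule of $G$ and a quotient of a direct sum of copies of $G$, so it lies in $\mathcal W$. By Nakayama's lemma its endolength is smaller than that of $G$. Hence $\mathfrak rG=0$, and $G$ is a brick.
\end{proof}

\section{Almost semistable modules}

Throughout this section $\Lambda$ is arbitrary and $\theta\in\R^n$ is fixed. An irrational weight may have no non-zero semistable module, so we allow a small error.

\begin{de}
For $\epsilon>0$, let $\HH_\epsilon=\HH_\epsilon(\theta)=\ot_{\theta+\epsilon\mathbf 1}\cap\of_{\theta-\epsilon\mathbf 1}$.
\end{de}

These classes shrink as $\epsilon$ decreases. Two further properties are immediate from the definitions:
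\begin{itemize}
\item[(H1)] If $a$ and $b$ are within distance $\epsilon$ of $\theta$, then $\ot_b\cap\of_a\subseteq\HH_\epsilon$.
\item[(H2)] If $a<\theta<b$, then $\HH_\delta\subseteq\bt_b\cap\bff_a$ for all sufficiently small $\delta>0$.
\end{itemize}

\subsection{Truncated kernels and cokernels}

Let $A$ be silting, and write $t_AN$ for the torsion submodule of $N$ with respect to $(\bt_A,\bff_A)$. For a presilting complex $X$ we put
\[
C_X^A=C_X/t_AC_X,\qquad K_X^A=t_AK_X .
\]
As in $\tau$-tilting reduction \cite{J}, these truncations are relatively projective and injective, respectively.

\begin{lem}\label{lem:trunc}
Let $x=g(X)$.
\begin{itemize}
\item[(1)] $C^A_X\in\bt_x\cap\bff_A$. For $L\in\ot_x\cap\bff_A$ we have $\Ext^1(C_X^A,L)=0$ and $\hom(C_X^A,L)=x(L)$.
\item[(2)] $K^A_X\in\bt_A\cap\bff_x$. For $L\in\bt_A\cap\of_x$ we have $\Ext^1(L,K_X^A)=0$ and $\hom(L,K_X^A)=-x(L)$.
\end{itemize}
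\end{lem}

\begin{proof}
The module $C_X^A$ is a quotient of $C_X\in\bt_x$. As $\Hom(t_AC_X,L)=0$, we have $\Hom(C_X^A,L)=\Hom(C_X,L)$, and $\Ext^1(C_X^A,L)$ embeds in $\Ext^1(C_X,L)$. Now (1) follows from Lemma \ref{lem:basic} and \eqref{eq:index}. Part (2) is dual.
\end{proof}

We next extend the dimension vector of $C_X^A$ to real weights. By Theorem \ref{thm:AIR}(2), there is a unique map $d_A\colon\R^n\to\R^n$ such that
\begin{equation}\label{eq:dA}
\langle g(A_i),d_A(\eta)\rangle=-\max_{U\subseteq K_{A_i}}\eta(U)\qquad(i=1,\dots,n).
\end{equation}
Each maximum is taken over finitely many integral linear forms in $\eta$. In particular $d_A$ is continuous and commutes with multiplication by positive scalars.

\begin{lem}\label{lem:dA}
For every presilting complex $X$ we have $d_A(g(X))=\dimv C_X^A$.
\end{lem}

\begin{proof}
We have $\Hom(C_{A_i},C_X^A)=0$ and $\Hom(t_AC_X,K_{A_i})=0$. Hence \eqref{eq:index} and Lemma \ref{lem:basic}(2) give
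\[
-g(A_i)(C_X^A)=\hom(C_X^A,K_{A_i})=\hom(C_X,K_{A_i})=\max_{U\subseteq K_{A_i}}g(X)(U).\qedhere
\]
\end{proof}

The following criterion is the step which links $\theta$ to rational points. It rests on the rationality of the radical of a rational quadratic form, an idea familiar from the theory of weakly positive forms \cite[Chapter 1]{R1}.

\begin{prop}\label{prop:criterion}
Assume that all rational points in some neighbourhood of $\theta$ lie in $\Fan(\Lambda)$. Let $A$ be a silting complex whose cone contains a rational point $a<\theta$. If $\langle\theta,d_A(\theta)\rangle\le0$, then $\theta\in\cone(A)$.
\end{prop}

\begin{proof}
Let $F$ be the smallest subspace of $\R^n$ which is defined over $\Q$ and contains $\theta$. Two integral linear forms which agree at $\theta$ agree on $F$. So, on a neighbourhood of $\theta$ in $F$, each maximum in \eqref{eq:dA} is given by a single integral linear form. It follows that there is a rational quadratic form $q$ on $F$ with
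\[
q(\eta)=\langle\eta,d_A(\eta)\rangle
\]
for all $\eta$ in an open neighbourhood $O$ of $\theta$ in $F$. We take $O$ so small that its rational points lie in $\Fan(\Lambda)$ and that $a<\eta$ for all $\eta\in O$.

Let $x\in O$ be rational. Choose a presilting complex $X$ with $g(X)=mx$ for some $m>0$. By Lemma \ref{lem:dA} we have $m\,q(x)=x(C_X^A)$. Since $C_X^A\in\bt_x$, we conclude that
\begin{equation}\label{eq:pos}
q(x)\ge0,\quad\text{with equality only if }C_X\in\bt_A .
\end{equation}

By continuity $q\ge0$ on $O$, whereas $q(\theta)\le0$. Thus $q$ has a local minimum at $\theta$, and $\theta$ lies in the radical of the associated bilinear form. This radical is defined over $\Q$, so it is all of $F$. Therefore $q=0$.

For $x$ and $X$ as above, \eqref{eq:pos} now gives $\Hom(C_X,K_A)=0$. We also have
\[
C_A\in\bt_A\subseteq\ot_a\subseteq\ot_x={}^{\perp_0}K_X .
\]
Hence $A\oplus X$ is presilting, so $X\in\add A$ and $x\in\cone(A)$. This cone is closed, and $\theta$ is a limit of rational points of $O$.
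\end{proof}

\subsection{Weak Euler forms}

Over a hereditary algebra, $\hom(N,L)$ is given by the Euler form whenever $\Ext^1(N,L)=0$. We only need the fact that this form has finite rank.

\begin{de}\label{de:euler}
A class $\mathcal C\subseteq\lmod$ \emph{admits a weak Euler form} if there is a finite dimensional vector space $\mathcal E$ of functions $\mathcal C\to\R$ with the following property. For every $N\in\mathcal C$ there is $\phi_N\in\mathcal E$ such that
\[
\phi_N(L)=\hom(N,L)\quad\text{for all }L\in\mathcal C\text{ with }\Ext^1(N,L)=0 .
\]
\end{de}

The functions in $\mathcal E$ are not required to be additive on exact sequences. The property passes to subclasses.

\begin{lem}\label{lem:euler}
A class $\mathcal C$ admits a weak Euler form if there is a module $V$ satisfying one of the following conditions:
\begin{itemize}
\item[(1)] Every $N\in\mathcal C$ fits in an exact sequence $0\to V_1\to V_0\to N\to0$ with $V_0,V_1\in\add V$.
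\item[(2)] Every $N\in\mathcal C$ fits in an exact sequence $0\to V'\to N\to V''\to0$ with $V',V''\in\add V$.
\end{itemize}
\end{lem}

\begin{proof}
In case (1), let $\mathcal E$ be spanned by the functions $\hom(W,-)$, where $W$ runs through the indecomposable summands of $V$. The function $\phi_N=\hom(V_0,-)-\hom(V_1,-)$ has the required property.

In case (2), pull the sequence back along a projective cover $P\to V''$. This gives an exact sequence $0\to\Omega V''\to V'\oplus P\to N\to0$. So (1) holds for the module $V\oplus\Omega V\oplus\Lambda$.
\end{proof}

\begin{ex}\label{ex:beilinson}
Let $\Lambda$ be the Beilinson algebra of $\mathbb P^2$, so that $J^3=0$. Under the derived equivalence with $\mathbb P^2$, the line bundles $\mathcal O(j)$ with $j\gg0$ correspond to modules $M_j$. We have $\Ext^1(M_i,M_j)=0$ for all $i,j$, and the infinite matrix $(\hom(M_i,M_j))$ is unitriangular. Hence $\lmod$ admits no weak Euler form.
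\end{ex}

\subsection{From rational points to real points}

We can now prove our main technical result. The idea is that a weak Euler form forces the vector $d_A(\theta)$ to remain constant as $\cone(A)$ approaches $\theta$ from below.

\begin{thm}\label{thm:key}
Assume that $\HH_\epsilon(\theta)$ admits a weak Euler form for some $\epsilon>0$, and that all rational points in some neighbourhood of $\theta$ lie in $\Fan(\Lambda)$. Then $\theta\in\Fan(\Lambda)$.
\end{thm}

\begin{proof}
\emph{Step 1: the choice of $\epsilon$.}
Let $\mathcal E$ be as in Definition \ref{de:euler}. After enlarging it, we may assume that it contains the functions $L\mapsto\eta(L)$ for all $\eta\in\R^n$.

The functions in $\mathcal E$ which vanish on $\HH_\delta$ form a subspace, and this subspace grows as $\delta$ decreases. As $\mathcal E$ is finite dimensional, it is eventually constant. So, after decreasing $\epsilon$, we have:
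\begin{itemize}
\item[($*$)] A function in $\mathcal E$ which vanishes on $\HH_\delta$ for some $0<\delta\le\epsilon$ vanishes on $\HH_\epsilon$.
\end{itemize}
We may also assume that all rational points within distance $\epsilon$ of $\theta$ lie in $\Fan(\Lambda)$.

\emph{Step 2: test modules.}
Within distance $\epsilon$ of $\theta$, choose a rational point $b>\theta$ and linearly independent rational points $y_1,\dots,y_n<\theta$. Choose a silting complex $B$ with $b\in\cone(B)$, and presilting complexes $Y_i$ such that $g(Y_i)$ is a positive multiple of $y_i$. Put
\[
K_i=K_{Y_i}^B\qquad(i=1,\dots,n).
\]
By Lemma \ref{lem:trunc}(2), \eqref{eq:sandwich} and (H1), each $K_i$ lies in $\HH_\epsilon$. By (H2) and \eqref{eq:sandwich}, there is $0<\epsilon'\le\epsilon$ such that $\HH_{\epsilon'}\subseteq\bt_B\cap\of_{y_i}$ for all $i$. Lemma \ref{lem:trunc}(2) then gives
\begin{equation}\label{eq:test}
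\Ext^1(N,K_i)=0,\quad\hom(N,K_i)=-g(Y_i)(N)\quad\text{for all }N\in\HH_{\epsilon'} .
\end{equation}
These choices are fixed for the rest of the proof.

\emph{Step 3: the vector $d_A(\theta)$ does not depend on $A$.}
Let $a$ and $x$ be rational points within distance $\epsilon'$ of $\theta$, with $a<\theta<x$. Let $A$ be a silting complex with $a\in\cone(A)$, and let $X$ be presilting with $g(X)=mx$ for some $m>0$. The module $N=C_X^A$ lies in $\ot_x\cap\of_a$, hence in $\HH_{\epsilon'}$ by (H1).

By (H2) and \eqref{eq:sandwich}, we have $\HH_\delta\subseteq\ot_x\cap\bff_A$ for some $0<\delta\le\epsilon$. For $L\in\HH_\delta$, Lemma \ref{lem:trunc}(1) gives $\Ext^1(N,L)=0$ and
\[
\phi_N(L)=\hom(N,L)=m\,x(L).
\]
By ($*$), the equality $\phi_N(L)=m\,x(L)$ holds for all $L\in\HH_\epsilon$. Taking $L=K_i$ and using \eqref{eq:test}, we get
\[
m\,x(K_i)=\phi_N(K_i)=\hom(N,K_i)=-g(Y_i)(N).
\]
Also $a(N)\le0$, because $N\in\of_a$. Since $\dimv N=m\,d_A(x)$ by Lemma \ref{lem:dA}, we have shown that
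\[
\langle g(Y_i),d_A(x)\rangle=-x(K_i),\qquad\langle a,d_A(x)\rangle\le0 .
\]
Keep $a$ and $A$ fixed, and let $x$ tend to $\theta$. By continuity,
\begin{equation}\label{eq:limit}
\langle g(Y_i),d_A(\theta)\rangle=-\theta(K_i),\qquad\langle a,d_A(\theta)\rangle\le0 .
\end{equation}
The vectors $g(Y_i)$ form a basis of $\R^n$. So the equations in \eqref{eq:limit} show that $d=d_A(\theta)$ is the same vector for all choices of $a$ and $A$.

\emph{Step 4: conclusion.}
By \eqref{eq:limit} we have $\langle a,d\rangle\le0$ for every rational $a<\theta$ close to $\theta$. Letting $a$ tend to $\theta$ gives $\langle\theta,d\rangle\le0$. Hence Proposition \ref{prop:criterion} applies to any complex $A$ from Step 3, and $\theta\in\cone(A)$.
\end{proof}

\section{The fan of an $E$-finite algebra}

\subsection{Representation dimension three}

Recall that $\Lambda$ has \emph{representation dimension at most three} if it has a generator-cogenerator $V$ whose endomorphism ring has global dimension at most three. In that case every module $N$ has an exact sequence $0\to V_1\to V_0\to N\to0$ with $V_0,V_1\in\add V$; see \cite{Au} or \cite[Lemma 2.1]{EHIS}.

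\begin{prop}\label{prop:repdim}
Assume that $\lmod$ admits a weak Euler form, as is the case when $\Lambda$ has representation dimension at most three. Then every point outside $\Fan(\Lambda)$ is a limit of rational points outside $\Fan(\Lambda)$. In particular, if $\Lambda$ is $E$-finite, then it is $\tau$-tilting finite.
\end{prop}

\begin{proof}
The assertion on representation dimension is Lemma \ref{lem:euler}(1). The rest follows from Theorems \ref{thm:key} and \ref{thm:complete}.
\end{proof}

\begin{rem}
We did not use that the sequences stay exact under $\Hom(V,-)$. So the proposition covers all $0$-Igusa--Todorov algebras in the sense of Wei \cite{W}. By Lemma \ref{lem:euler}(2), it also covers every algebra with ideals $I,I'$ such that $II'=0$ and both $\Lambda/I$ and $\Lambda/I'$ are representation finite.
\end{rem}

\subsection{Radical cube zero}

Example \ref{ex:beilinson} shows that Proposition \ref{prop:repdim} does not apply to all algebras with $J^3=0$. Here we use $E$-finiteness itself to construct a weak Euler form on the almost semistable modules. We start with two standard reductions.

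\begin{lem}\label{lem:reduce}
Let $\Lambda$ be $E$-finite.
\begin{itemize}
\item[(1)] $\Lambda/I$ is $E$-finite for every ideal $I\subseteq J$.
\item[(2)] Let $e=1-e_i$. Then $e\Lambda e$ is $E$-finite. Its fan, viewed in the hyperplane $\theta_i=0$, is contained in $\Fan(\Lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The functor $\Lambda/I\otimes_\Lambda-$ is full on projective modules. So it takes presilting complexes to presilting complexes, and it preserves their $g$-vectors.

(2) The equivalence between $\mathrm{proj}\,e\Lambda e$ and $\add\Lambda e$ identifies presilting complexes over $e\Lambda e$ with presilting complexes over $\Lambda$ whose terms are in $\add\Lambda e$. This gives the inclusion of fans. By Theorem \ref{thm:AIR}(4), every presilting complex $X$ with $g(X)_i=0$ is isomorphic to one of these, so $e\Lambda e$ is $E$-finite.
\end{proof}

\begin{prop}\label{prop:radcube}
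If $J^3=0$ and $\Lambda$ is $E$-finite, then $\Lambda$ is $\tau$-tilting finite.
\end{prop}

\begin{proof}
We show by induction on $n$ that every $\theta\in\R^n$ lies in $\Fan(\Lambda)$. This is clear for $n=1$. If some coordinate of $\theta$ is zero, it follows from Lemma \ref{lem:reduce}(2) and the induction hypothesis.

So assume that all $\theta_i$ are non-zero. Let $e_+$ be the sum of the $e_i$ with $\theta_i>0$, and let $e_-=1-e_+$. Consider the ideal
\[
I=J^2+e_+J+Je_- .
\]
The radical of $H=\Lambda/I$ is $e_-(J/J^2)e_+$. Thus $H$ is the path algebra of a quiver in which every vertex is a source or a sink. It is $E$-finite by Lemma \ref{lem:reduce}(1). Being hereditary, it is $\tau$-tilting finite by Proposition \ref{prop:repdim}. A representation infinite hereditary algebra has infinitely many preprojective bricks, so $H$ is representation finite. Let $V$ be the direct sum of its indecomposable modules.

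Choose $0<\epsilon<\min_i|\theta_i|$ and let $N\in\HH_\epsilon(\theta)$. A simple quotient of $N$ has positive weight, and a simple submodule has negative weight. Since $J^2N\subseteq\soc N$, this gives
\[
e_-N\subseteq JN,\qquad e_+J^2N=0 .
\]
Now consider the submodule
\[
N'=J^2N+e_+JN .
\]
We have $IN=J^2N+e_+JN+Je_-N\subseteq N'$, so $N/N'$ is an $H$-module. Moreover
\[
J^2N'\subseteq J^3N=0,\qquad e_+JN'\subseteq e_+J^2N=0,\qquad Je_-N'\subseteq J^3N=0,
\]
so $N'$ is an $H$-module as well.

Hence every module in $\HH_\epsilon(\theta)$ is an extension of two modules in $\add V$. By Lemma \ref{lem:euler}(2) and Theorem \ref{thm:key}, we have $\theta\in\Fan(\Lambda)$. Theorem \ref{thm:complete} completes the proof.
\end{proof}

\subsection{Two simple modules}

In a rational plane no hypothesis on the algebra is necessary.

\begin{prop}\label{prop:plane}
Let $\Lambda$ be $E$-finite. Then $\R_{\ge0}x+\R_{\ge0}y\subseteq\Fan(\Lambda)$ for all $x,y\in\Z^n$. In particular, if $n=2$, then $\Lambda$ is $\tau$-tilting finite.
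\end{prop}

\begin{proof}
Let $X,Y$ be presilting with $g(X)=x$ and $g(Y)=y$. We use induction on
\[
e(X,Y)=\hom(C_X,K_Y)+\hom(C_Y,K_X).
\]
If this number is zero, then $X\oplus Y$ is presilting and the claim holds.

Otherwise, let $Z$ be presilting with $g(Z)=x+y$. By Lemma \ref{lem:basic}(1) and integrality, $x(U)\le-1$ for each non-zero submodule $U$ of $K_X$, and $x(Q)\ge1$ for each non-zero quotient $Q$ of $C_X$. So Lemma \ref{lem:basic}(2) gives
\begin{align*}
\hom(C_Z,K_X)&=\max_{U\subseteq K_X}\big(x(U)+y(U)\big)\le\max\{0,\hom(C_Y,K_X)-1\},\\
\hom(C_X,K_Z)&=\max_{C_X\twoheadrightarrow Q}\big(-x(Q)-y(Q)\big)\le\max\{0,\hom(C_X,K_Y)-1\}.
\end{align*}
Hence $e(X,Z)<e(X,Y)$, and by symmetry $e(Z,Y)<e(X,Y)$. The cone spanned by $x,y$ is the union of the cones spanned by $x,x+y$ and by $x+y,y$. Both lie in $\Fan(\Lambda)$ by induction.

For $n=2$, apply this to the four quadrants and use Theorem \ref{thm:complete}.
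\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume that $\Lambda$ has representation dimension at most three, or that $J^3=0$, or that $n=2$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $\Lambda$ is $\tau$-tilting finite.
\item[(2)] $\Fan(\Lambda)$ contains every lattice point.
\item[(3)] There are finitely many bricks of each finite dimension, up to isomorphism.
\item[(4)] Every set of pairwise orthogonal bricks in $\lmod$ is finite.
\item[(5)] Every brick in $\lMod$ of finite endolength is finite dimensional.
\end{itemize}
If these conditions fail, then for some weight $\theta$ there are infinitely many pairwise orthogonal $\theta$-stable modules of the same dimension.
\end{thm}

\begin{proof}
Condition (1) implies (3) and (4) by Theorem \ref{thm:complete}, and it implies (5) by Sentieri's theorem \cite{Se}.

Each of (3), (4) and (5) implies (2), by Proposition \ref{prop:discrete}, Theorem \ref{thm:MP} and Proposition \ref{prop:generic} respectively.

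Finally, (2) implies (1) by Propositions \ref{prop:repdim}, \ref{prop:radcube} and \ref{prop:plane}. The last assertion follows from Theorem \ref{thm:MP}.
\end{proof}

Since bricks over a quotient algebra are bricks over $\Lambda$, the theorem also gives information outside the three classes.

\begin{cor}
Any algebra with infinitely many finite dimensional bricks of Loewy length at most three has infinitely many bricks of the same dimension, and an infinite dimensional brick of finite endolength. This applies to every $\tau$-tilting infinite self-injective algebra with $J^4=0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $\Lambda/J^3$. If $\Lambda$ is self-injective with $J^4=0$, then every indecomposable non-projective module is annihilated by $\soc\Lambda\supseteq J^3$.
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether (2) implies (1) for all algebras. If $\Lambda$ is a counterexample and $\theta\notin\Fan(\Lambda)$, then $\theta$ lies in no rational plane, by Proposition \ref{prop:plane}. Moreover, by Theorem \ref{thm:key}, none of the classes $\HH_\epsilon(\theta)$ admits a weak Euler form. Our methods do not exclude this situation.
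\end{rem}

\end{document}
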